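\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\Cinfc}{\mathcal{C}^\infty_{\mathrm c}}
\newcommand{\WF}{\mathrm{WF}_{\mathcal{G}^\infty}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\tr}{{}^{t}}
\newcommand{\dslash}{d\hspace{-0.4em}{ }^-\hspace{-0.2em}}

\begin{document}

\title{\bf Exact Fourier integral formulas for hyperbolic equations with Colombeau coefficients}
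\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garetto and Oberguggenberger showed that Colombeau solutions of first order hyperbolic equations are given by generalised Fourier integral operators up to a regular error, and they located the singularities of the solutions of transport equations. We give short proofs of both results. The symbol of the Fourier integral operator is defined directly from the propagator and is controlled by one energy estimate in the Schwartz space. No composition formula, hierarchy of transport equations or asymptotic sum is needed, and there is no error term. The wave front set is found by a non-stationary phase estimate, which turns the known inclusion into an equality.\\

AMS MSC: 35S30, 46F30; 35A21.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A hyperbolic equation whose coefficients contain jumps or measures may have no distributional solution. In Colombeau algebras such equations can be solved by energy methods \cite{Hoermann,LO}. Garetto and Oberguggenberger \cite{GO} described the structure of these solutions for the two Cauchy problems
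\begin{equation}\label{pseudo}
D_tu=a_1(t,D_x)u+a_0(t,x,D_x)u,\qquad u(0,\cdot)=u_0,
\end{equation}
and
\begin{equation}\label{transport}
D_tu=\sum_{j=1}^n a_{1,j}(t,x)D_ju+a_0(t,x)u,\qquad u(0,\cdot)=u_0,
\end{equation}
with real principal parts and coefficients of slow scale growth. Their main result has two parts, a representation of the solution and a description of its singularities.

The first part \cite[Theorem 3.6, Corollary 3.7]{GO} says that \eqref{pseudo} has a parametrix
\begin{equation}\label{FIO}
F_\phi(b)u_0(t,x)=\int_{\R^n}\esp^{i\phi(t,x,\eta)}b(t,x,\eta)\widehat{u_0}(\eta)\,\dslash\eta
\end{equation}
with slow scale phase function and a slow scale symbol of order $0$, and that $F_\phi(b)u_0$ differs from the solution by a regular generalised function. The proof there uses the composition theorem for generalised Fourier integral operators (FIOs) from \cite{Garetto}, solves infinitely many transport equations, sums their solutions asymptotically, and controls the error by the regularity theorem of \cite{Hoermann}. We know of no other proof in the Colombeau setting. The second part \cite[Theorem 4.10]{GO} says that the singularities of the solution of \eqref{transport} move along the limit of the regularised Hamiltonian flows, when this limit exists. It is deduced from the same composition theorem, the pseudodifferential characterisation of the wave front set \cite{GH}, and a kernel estimate for a product of three operators.

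The purpose of this paper is to prove both parts without this machinery. If the propagator $U(t)$ of \eqref{pseudo} is to equal \eqref{FIO}, then its symbol has to be $\esp^{-i\phi}U(t)\esp^{ix\eta}$. We take this as the definition of $b$. Since the plane wave is not square integrable, we cut it into translates of a bump function. After a shift to its own position $y$ and frequency $\eta$, each piece solves the equation with symbol
\[
a_1(t,\xi+\eta)-a_1(t,\eta)+a_0(t,x+y,\xi+\eta).
\]
An $\eta$-derivative of this symbol gains a factor $\lara{\eta}^{-1}$ at the price of a power of $\xi$, and powers of $\xi$ do no harm on Schwartz functions. An energy estimate in $\Sch(\R^n)$ therefore yields all symbol estimates for $b$ at once. The resulting formula is exact, and no logarithmic condition on $a_1$ is required (Theorem \ref{theo_main}). For \eqref{transport} the solution is a multiple of a pullback of $u_0$, and its wave front set can be computed from the definition (Theorem \ref{theo_flow}). Apart from textbook analysis, the only result we quote is the Calder\'on--Vaillancourt inequality, on which \cite{GO} also depends through \cite{Hoermann}. The results of \cite[Section 4]{GO} on general FIOs and their kernels are neither used nor reproved.

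We comment on the origin of the ideas. Shifting a wave packet to the origin of phase space and estimating it in $\Sch$ is a device from the $S^0_{0,0}$ theory of Tataru and Koch--Tataru \cite{KT,Tataru}; see also \cite{MMT}. Recognising a symbol through commutators with $x_j$ and $D_j$ goes back to Beals \cite{Beals}. What we add is the differentiation of the packet in its frequency, which gives $S^0_{1,0}$ estimates, in a form where the constants remain of slow scale. For smooth symbols, exact FIO representations are classical. They are obtained in \cite[Chapter 10]{Kumanogo} by first constructing a parametrix and then correcting it by iteration. For exact representations in the Shubin calculus see \cite{CSW}. The integration along characteristics in Section \ref{sec_transport} is the one in \cite{GO}. Lemma \ref{lem_pullback} adapts H\"ormander's argument for pullbacks \cite[Theorem 8.2.4]{Hoermander}. A much more general pullback theorem for Colombeau functions, with an application to a characteristic flow, is due to Haller \cite{Haller}. The convergent case needed here requires neither his generalised graphs nor his generalised stationary phase theorem.

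The paper is organised as follows. Section \ref{sec_basic} fixes the notation. Section \ref{sec_transport} solves \eqref{transport}. Section \ref{sec_pseudo}, which is independent of Section \ref{sec_transport}, proves the exact formula for \eqref{pseudo}. Section \ref{sec_micro} determines the wave front set of the solution of \eqref{transport} and ends with an example.

\section{Basic notions}\label{sec_basic}
\subsection{Colombeau generalised functions}
We write $D=-i\partial$, $\dslash\eta=(2\pi)^{-n}d\eta$, $\lara{\xi}=(1+|\xi|^2)^{1/2}$ and $I=[-T,T]$, where $T>0$ is arbitrary. A general reference for this subsection is \cite{GKOS}.

{\bf Nets.} A net of numbers indexed by $\eps\in(0,1]$ is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, \emph{negligible} if it is $O(\eps^{N})$ for every $N$, and of \emph{slow scale} if it is $O(\eps^{-\delta})$ for every $\delta>0$. It is of \emph{slow scale logarithmic type} if it is $O(\log\mu_\eps)$ for a slow scale net $\mu_\eps\ge2$. Sums and products of slow scale nets are of slow scale, and so is the exponential of a net of slow scale logarithmic type.

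We write $X\lesssim Y$ if $X\le\mu_\eps Y$ for some slow scale net $(\mu_\eps)_\eps$. This net may depend on $T$ and on the orders of the derivatives and norms involved. It never depends on the variables $s,t,x,y,\xi,\eta$ or on the function to which an operator is applied. In proofs we fix representatives and often omit the index $\eps$.

{\bf Algebras and symbols.} A net in a locally convex space $E$ is moderate, negligible or of slow scale if each of its seminorms is. The moderate nets modulo the negligible ones form $\G_E$, and the classes of slow scale nets are called \emph{slow scale regular}. The choices $E=\Cinf(\Omega)$ and $E=H^\infty(\Omega)$ give $\G(\Omega)$ and $\G_{2,2}(\Omega)$. Elements of $\Gc(\R^n)$ have representatives supported in a fixed compact set, and these are moderate in $\Sch(\R^n)$. \emph{Generalised symbols} of order $m$ correspond to $E=\Cinf(I,S^m(\R^{2n}))$. Thus such a symbol $a$ is slow scale regular if
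\[
|\partial_t^j\partial_\xi^\alpha\partial_x^\beta a_\eps(t,x,\xi)|\lesssim\lara{\xi}^{m-|\alpha|}\qquad\text{on $I\times\R^{2n}$, for all $j,\alpha,\beta$.}
\]

{\bf The wave front set.} Let $v\in\G(\R^n)$ and $\xi_0\ne0$. Then $(x_0,\xi_0)\notin\WF v$ means that there are $\varphi\in\Cinfc(\R^n)$ with $\varphi(x_0)=1$, a conic neighbourhood $\Gamma$ of $\xi_0$ and a number $N$ such that
\[
\sup_{\xi\in\Gamma}\,\lara{\xi}^l|\widehat{\varphi v_\eps}(\xi)|=O(\eps^{-N})\qquad\text{for every $l$.}
\]

\subsection{Pseudodifferential operators on the Schwartz space}
Let $\|\cdot\|$ be the $L^2$-norm. The topology of $\Sch=\Sch(\R^n)$ is given by the norms
\[
\|v\|_k=\max_{|\alpha|+|\beta|\le k}\|x^\alpha D^\beta v\|,\qquad k\in\N.
\]
We use the Calder\'on--Vaillancourt inequality in the form due to Cordes \cite{Cordes}; see also \cite[Chapter I, Th\'eor\`eme 3]{CM}. If $q$ is smooth and bounded with all its derivatives, then $q(x,D)v=\int\esp^{ix\xi}q(x,\xi)\widehat v(\xi)\,\dslash\xi$ satisfies
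\begin{equation}\label{CV}
\|q(x,D)v\|\le C_n\max_{|\alpha|,|\beta|\le\lfloor n/2\rfloor+1}\|\partial_\xi^\alpha\partial_x^\beta q\|_{L^\infty}\,\|v\|.
\end{equation}

Let $q(x,\xi)$ depend on $\eps$ and possibly on parameters $t,y,\eta$. For $m\in\N$ we write $q\in\B^m$ if $|\partial_\xi^\alpha\partial_x^\beta q|\lesssim\lara{\xi}^m$ for all $\alpha,\beta$.

\begin{lemma}\label{lem_basic}
\leavevmode
\begin{itemize}
\item[(i)] If $q\in\B^m$, then $\|q(x,D)v\|_k\lesssim\|v\|_{k+2m}$ for all $k$.
\item[(ii)] If $\nabla_{x,\xi}\,q\in\B^0$ and $|\alpha|+|\beta|=k\ge1$, then $\|[x^\alpha D^\beta,q(x,D)]v\|\lesssim\|v\|_{k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The commutators of $x_j$ and $D_j$ with $q(x,D)$ have the symbols $i\partial_{\xi_j}q$ and $D_{x_j}q$. Hence
\[
x^\alpha D^\beta q(x,D)=\sum_{\alpha'\le\alpha,\ \beta'\le\beta}\binom{\alpha}{\alpha'}\binom{\beta}{\beta'}
\big((i\partial_\xi)^{\alpha-\alpha'}D_x^{\beta-\beta'}q\big)(x,D)\,x^{\alpha'}D^{\beta'}.
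\]
Together with \eqref{CV} this gives (ii), and (i) for $m=0$. For general $m$ write $q(x,D)=\tilde q(x,D)(1-\Delta)^m$ with $\tilde q=\lara{\xi}^{-2m}q\in\B^0$.
\end{proof}

\section{Transport equations with generalised coefficients}\label{sec_transport}
We consider \eqref{transport} with $u_0\in\Gc(\R^n)$ and put $a_1=(a_{1,1},\dots,a_{1,n})$. We assume hypotheses $(h2)$ and $(i2)$ of \cite{GO}, that is:
\begin{itemize}
\item[$(h)$] $a_{1,j}$ and $a_0$ are slow scale regular elements of $\G(\R^{n+1})$ with compact support in $x$, the $a_{1,j}$ are real, and the suprema of $|\partial_{x_k}a_{1,j,\eps}|$ and $|a_{0,\eps}|$ over compact sets are of slow scale logarithmic type.
\end{itemize}
We choose representatives which vanish for $t\in I$ and $|x|\ge R$, with $R$ independent of $\eps$.

\subsection{The characteristic curves}
Define $\gamma_\eps(x,t,s)$ and $B_\eps(x,t,s)$ by
\[
\partial_s\gamma=-a_1(s,\gamma),\quad\gamma(x,t,t)=x,\qquad
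B(x,t,s)=\exp\Big(i\int_s^ta_0(\sigma,\gamma(x,t,\sigma))\,d\sigma\Big).
\]
\begin{proposition}\label{prop_char}
On $\R^n\times I\times I$ we have $|\gamma_\eps-x|\le2R$, and $\gamma_\eps-x$, $B_\eps$, $1/B_\eps$ and all their derivatives are $\lesssim1$ in absolute value.
\end{proposition}
\begin{proof}
Points with $|x|\ge R$ do not move, which gives the first claim. For $|\alpha|\ge1$, the function $Y=\partial_x^\alpha\gamma$ solves
\[
\partial_sY=-(\partial_xa_1)(s,\gamma)Y+F_\alpha,\qquad Y|_{s=t}=\partial_x^\alpha x.
\]
Here $F_\alpha$ is a polynomial in derivatives of $a_1$, evaluated at $(s,\gamma)$, and in the $\partial_x^{\alpha'}\gamma$ with $1\le|\alpha'|<|\alpha|$. Since $\exp(2T\sup|\partial_xa_1|)\lesssim1$, Gronwall's inequality and induction give $|Y|\lesssim1$. Derivatives in $s$ and $t$ reduce to derivatives in $x$ by $\partial_s\gamma=-a_1(s,\gamma)$ and $\partial_t\gamma=(\partial_x\gamma)\,a_1(t,x)$. Finally $|B^{\pm1}|\le\exp(2T\sup|a_0|)\lesssim1$, and the chain rule bounds the derivatives of $B^{\pm1}$.
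\end{proof}

\subsection{The solution formula}
\begin{proposition}\label{prop_formula}
Under $(h)$, problem \eqref{transport} has exactly one solution in $\G(\R^{n+1})$. It is represented by
\begin{equation}\label{pullback}
u_\eps(t,x)=B_\eps(x,t,0)\,u_{0,\eps}(\gamma_\eps(x,t,0)).
\end{equation}
Thus $u=F_\phi(b)u_0$ with $\phi(t,x,\eta)=\gamma(x,t,0)\eta$ and $b(t,x)=B(x,t,0)$.
\end{proposition}
\begin{proof}
For a smooth function $v$, the equation $D_tv-a_1\cdot D_xv-a_0v=f$ is a linear ordinary differential equation along each characteristic. It is therefore equivalent to
\[
v(t,x)=B(x,t,0)\,v(0,\gamma(x,t,0))+i\int_0^tB(x,t,s)\,f(s,\gamma(x,t,s))\,ds.
\]
So \eqref{pullback} solves the problem for each $\eps$, and it is moderate by Proposition \ref{prop_char}. By the same proposition, $v$ is negligible whenever $v(0,\cdot)$ and $f$ are. This proves uniqueness. The last assertion is Fourier's inversion formula.
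\end{proof}

\section{First order hyperbolic pseudodifferential equations}\label{sec_pseudo}
We turn to \eqref{pseudo}, under the following assumptions:
\begin{itemize}
\item[$(p1)$] $a_1(t,\xi)$ and $a_0(t,x,\xi)$ are slow scale regular generalised symbols of orders $1$ and $0$, and $a_1$ is real;
\item[$(p2)$] for $|\alpha|,|\beta|\le\lfloor n/2\rfloor+1$, the net $\sup_{I\times\R^{2n}}|\partial_\xi^\alpha\partial_x^\beta a_{0,\eps}|$ is of slow scale logarithmic type.
\end{itemize}
These follow from the hypotheses of \cite[Theorem 3.1(iii)]{GO}, under which the parametrix is constructed there. We use $(p2)$ only through the following consequence of \eqref{CV}:
\begin{equation}\label{M}
\esp^{TM_\eps}\lesssim1,\qquad\text{where }\ M_\eps=\sup_{t\in I}\|a_{0,\eps}(t,x,D)\|_{L^2\to L^2}.
\end{equation}

\subsection{The phase function and the energy estimate}
As in \cite{GO}, the phase function is
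\[
\phi(t,x,\eta)=x\eta+\psi(t,\eta),\qquad\psi(t,\eta)=\int_0^ta_1(s,\eta)\,ds,
\]
where $\psi$ is a real, slow scale regular symbol of order $1$. Note that $\esp^{\pm i\psi}\in\B^0$ and $F_\phi(b)=b(t,x,D)\,\esp^{i\psi(t,D)}$. The bounds in Lemma \ref{lem_basic} are linear in the seminorms of the symbol. Hence \eqref{FIO} defines an element of $\G_{2,2}((-T,T)\times\R^n)$ which does not depend on the representatives.

\begin{lemma}\label{lem_energy}
Let $p=p_1(t,\xi)+p_0(t,x,\xi)$ be a family of symbols such that $p_1$ is real, $\|p_0(t,x,D)\|_{L^2\to L^2}\le M_\eps$ and $\nabla_{x,\xi}\,p\in\B^0$. If $v\in\mathcal{C}^1(I,\Sch)$ and $f=(D_t-p(t,x,D))v$, then for all $k$
\[
\sup_{t\in I}\|v(t)\|_k\lesssim\|v(0)\|_k+\sup_{t\in I}\|f(t)\|_k.
\]
The same holds for $v\in\mathcal{C}^1(I,H^\infty)$ with $H^k$-norms in place of $\|\cdot\|_k$.
\end{lemma}
\begin{proof}
Since $p_1(t,D)$ is symmetric, $\big|\frac{d}{dt}\|v\|^2\big|\le2M_\eps\|v\|^2+2\|f\|\,\|v\|$. Hence
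\[
\|v(t)\|\le\esp^{TM_\eps}\big(\|v(0)\|+T\sup_{s\in I}\|f(s)\|\big),
\]
which by \eqref{M} is the case $k=0$. For $Z=x^\alpha D^\beta$ with $|\alpha|+|\beta|=k\ge1$ we have
\[
(D_t-p(t,x,D))Zv=Zf+[Z,p(t,x,D)]v.
\]
The last term has $L^2$-norm $\lesssim\|v\|_{k-1}$ by Lemma \ref{lem_basic}(ii). Apply the case $k=0$ to $Zv$ and use induction on $k$. For the $H^k$-norms take $\alpha=0$ throughout.
\end{proof}
The commutators enter only as source terms and are never exponentiated. This is why slow scale bounds on them are enough.

\begin{lemma}\label{lem_prop}
For each $\eps$ and each $v_0\in\Sch$, equation \eqref{pseudo} has a unique solution $U_\eps(\cdot)v_0\in\Cinf(I,\Sch)$ with initial value $v_0$, and
\begin{equation}\label{U}
\|\partial_t^jU_\eps(t)v_0\|_k\lesssim\|v_0\|_{k+2j}\qquad\text{for all $j,k$.}
\end{equation}
\end{lemma}
\begin{proof}
Fix $\eps$. The substitution $u=\esp^{i\psi(t,D)}v$ turns the equation into
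\[
D_tv=Q(t)v,\qquad Q(t)=\esp^{-i\psi(t,D)}a_0(t,x,D)\,\esp^{i\psi(t,D)}.
\]
By Lemma \ref{lem_basic}(i), $Q(t)$ is an operator on $\Sch$ depending smoothly on $t$, with $\|Q(t)v\|_k\le C_{k,\eps}\|v\|_k$. The $l$-th term of the Picard series thus has $k$-th norm at most $(C_{k,\eps}T)^l\|v_0\|_k/l!$. So the series converges in $\mathcal{C}(I,\Sch)$ to a solution, which is smooth in $t$ by the equation.

Lemma \ref{lem_energy} with $p=a_1+a_0$ gives uniqueness and \eqref{U} for $j=0$. For $j\ge1$ differentiate the equation in $t$ and use Lemma \ref{lem_basic}(i) with $m=1$.
\end{proof}

\subsection{The generalised symbol}
Fix $g\in\Cinfc(\R^n)$ with $\int g=1$, and put $g_{y,\eta}(x)=\esp^{ix\eta}g(x-y)$. Define $w_{y,\eta}(t,x)$ by
\begin{equation}\label{w}
(U(t)g_{y,\eta})(x)=\esp^{i\phi(t,x,\eta)}\,w_{y,\eta}(t,x-y).
\end{equation}
For fixed $\eps$, the map $(t,y,\eta)\mapsto w_{y,\eta}(t,\cdot)\in\Sch$ is smooth. Indeed, translations and modulations act smoothly on $\Sch$, and $U:\Sch\to\Cinf(I,\Sch)$ is linear and continuous. Conjugation by a translation and a modulation shifts the arguments of a symbol, and $\partial_t\phi=a_1(t,\eta)$. Inserting \eqref{w} into \eqref{pseudo}, we therefore find that $w=w_{y,\eta}$ solves
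\begin{equation}\label{weq}
D_tw=p(t,x,D)w,\qquad w(0,\cdot)=g,
\end{equation}
where
\[
p(t,x,\xi)=\big(a_1(t,\xi+\eta)-a_1(t,\eta)\big)+a_0(t,x+y,\xi+\eta).
\]

\begin{proposition}\label{prop_w}
For all $j,k,\alpha$ we have $\|\partial_t^j\partial_\eta^\alpha w_{y,\eta}(t,\cdot)\|_k\lesssim\lara{\eta}^{-|\alpha|}$.
\end{proposition}
\begin{proof}
The first summand of $p$ is real and independent of $x$. The second defines an operator unitarily equivalent to $a_0(t,x,D)$. Moreover $\nabla_{x,\xi}\,p\in\B^0$ by $(p1)$. So Lemma \ref{lem_energy} applies to $p$, uniformly in $y$ and $\eta$.

Put $p^{(\alpha)}=\lara{\eta}^{|\alpha|}\partial_\eta^\alpha p$ and $w^{(\alpha)}=\lara{\eta}^{|\alpha|}\partial_\eta^\alpha w$. In the formula
\[
p=\xi\cdot\int_0^1(\nabla_\xi a_1)(t,\eta+s\xi)\,ds+a_0(t,x+y,\eta+\xi),
\]
both $\nabla_\xi a_1$ and $a_0$ are slow scale regular symbols of order $0$. Peetre's inequality gives $\lara{\eta+s\xi}^{-1}\le\sqrt2\,\lara{\xi}\lara{\eta}^{-1}$ for $0\le s\le1$. Consequently
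\begin{equation}\label{palpha}
\partial_t^jp^{(\alpha)}\in\B^{|\alpha|+1}\qquad\text{for all $j,\alpha$.}
\end{equation}
Differentiating \eqref{weq} with respect to $\eta$ yields
\begin{equation}\label{walpha}
(D_t-p(t,x,D))\,w^{(\alpha)}=\sum_{\alpha'<\alpha}\binom{\alpha}{\alpha'}p^{(\alpha-\alpha')}(t,x,D)\,w^{(\alpha')},
\end{equation}
with initial value $g$ if $\alpha=0$ and $0$ otherwise.

Suppose that $\|w^{(\alpha')}\|_k\lesssim1$ for all $k$ and all $\alpha'<\alpha$; for $\alpha=0$ this is no condition. By \eqref{palpha} and Lemma \ref{lem_basic}(i), every norm of the right-hand side of \eqref{walpha} is $\lesssim1$. Lemma \ref{lem_energy} then gives $\|w^{(\alpha)}\|_k\lesssim1$ for all $k$. By induction on $|\alpha|$ this proves the case $j=0$. Finally, \eqref{walpha} expresses $\partial_t^{j+1}w^{(\alpha)}$ through the operators in \eqref{palpha} applied to $\partial_t^{j'}w^{(\alpha')}$ with $j'\le j$ and $\alpha'\le\alpha$. Induction on $j$ completes the proof.
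\end{proof}

By the Sobolev embedding, Proposition \ref{prop_w} gives
\begin{equation}\label{pointwise}
|\partial_t^j\partial_\eta^\alpha\partial_x^\beta w_{y,\eta}(t,x)|\lesssim\lara{\eta}^{-|\alpha|}\lara{x}^{-n-1}.
\end{equation}
We now define
\begin{equation}\label{b}
b(t,x,\eta)=\int_{\R^n}w_{y,\eta}(t,x-y)\,dy.
\end{equation}
By \eqref{pointwise} we may differentiate under the integral sign, and $|\partial_t^j\partial_\eta^\alpha\partial_x^\beta b|\lesssim\lara{\eta}^{-|\alpha|}$. Thus $b$ represents a slow scale regular generalised symbol of order $0$. Also $b(0,x,\eta)=\int g=1$.

\subsection{The solution formula for the Cauchy problem}
\begin{theorem}\label{theo_main}
Assume $(p1)$ and $(p2)$. There is a slow scale regular generalised symbol $b$ of order $0$, with $b(0,\cdot,\cdot)=1$, such that for every $u_0\in\Gc(\R^n)$
\begin{align*}
D_tF_\phi(b)u_0&=a_1(t,D_x)F_\phi(b)u_0+a_0(t,x,D_x)F_\phi(b)u_0,\\
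F_\phi(b)u_0(0,\cdot)&=u_0.
\end{align*}
Moreover, $F_\phi(b)u_0$ is the only solution of \eqref{pseudo} in $\G_{2,2}((-T,T)\times\R^n)$.
\end{theorem}
\begin{proof}
Let $b$ be given by \eqref{b}. Fix $\eps$ and $v\in\Sch$. Then
\[
v=\int g(\cdot-y)\,v\,dy,\qquad g(\cdot-y)\,v=\int g_{y,\eta}\,\widehat v(\eta)\,\dslash\eta,
\]
and both integrals converge absolutely in each norm of $\Sch$. We apply the continuous functional $v\mapsto(U(t)v)(x)$ and use \eqref{w}:
\[
(U(t)v)(x)=\int\!\!\int\esp^{i\phi(t,x,\eta)}w_{y,\eta}(t,x-y)\,\widehat v(\eta)\,\dslash\eta\,dy=F_\phi(b)v(t,x).
\]
The interchange of the integrals is justified by \eqref{pointwise}. Hence $F_{\phi_\eps}(b_\eps)u_{0,\eps}=U_\eps(\cdot)u_{0,\eps}$. This net solves the Cauchy problem for every $\eps$, and it is moderate in $\Cinf(I,\Sch)$ by \eqref{U}.

Let $(v_\eps)_\eps$ represent the difference of two solutions in $\G_{2,2}$. By the Sobolev embedding in $t$, it is a net in $\Cinf(I,H^\infty)$ whose initial values and source terms are negligible in every $H^k$, uniformly in $t$. Lemma \ref{lem_energy} shows that $\sup_t\|v_\eps(t)\|_{H^k}$ is negligible for all $k$. The equation gives the same for the $t$-derivatives.
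\end{proof}

Theorem \ref{theo_main} contains \cite[Theorem 3.6]{GO}, with both remainders equal to zero. It also contains \cite[Corollary 3.7]{GO}, with equality in place of equality modulo regular generalised functions.

\begin{remark}
Suppose that $a_1$ and $a_0$ are merely moderate and that the nets in $(p2)$ are $O(\log(1/\eps))$. If $\lesssim$ is read as an inequality up to a moderate net, then \eqref{M} and all the proofs above hold unchanged. The exact formula is then valid with a moderate symbol $b$ of order $0$.
\end{remark}

\section{Microlocal investigation of the solution}\label{sec_micro}
We return to the transport equation. By \eqref{pullback}, it suffices to understand how a pullback acts on the wave front set.

\subsection{Pullbacks with converging Jacobians}
\begin{lemma}\label{lem_pullback}
Let $\kappa_\eps:\R^n\to\R^n$ and $b_\eps:\R^n\to\C$ be slow scale nets of smooth functions, with $\kappa_\eps(x)-x$ bounded uniformly in $x$ and $\eps$. Assume that
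\[
\kappa_\eps(x)\to y_0,\qquad\kappa_\eps'(x)\to J\qquad\text{as $(x,\eps)\to(x_0,0)$,}
\]
where $J$ is invertible. Let $v\in\G(\R^n)$, let $\eta_0\ne0$, and let $u$ be the class of $b_\eps\cdot(v_\eps\circ\kappa_\eps)$. If $(y_0,\eta_0)\notin\WF v$, then $(x_0,\tr J\eta_0)\notin\WF u$.
\end{lemma}
\begin{proof}
All estimates are for small $\eps$. By assumption there are $\rho\in\Cinfc(\R^n)$ with $\rho(y_0)=1$, a ball $V$ centred at $\eta_0$ and a number $N$ such that $f_\eps=\rho v_\eps$ satisfies
\begin{equation}\label{decay}
|\widehat{f_\eps}(\lambda\theta)|\le C_l\,\eps^{-N}\lambda^{-l}\qquad\text{for $\theta\in V$, $\lambda\ge1$ and all $l$.}
\end{equation}
After increasing $N$ we also have $\sup|\widehat{f_\eps}|\le\|f_\eps\|_{L^1}\le\eps^{-N}$.

Put $\xi_0=\tr J\eta_0$. Since $J$ is invertible, there is $c>0$ with $|\tr J\theta-\xi_0|\ge2c(1+|\theta|)$ for $\theta\notin V$. Choose a neighbourhood $X$ of $x_0$ on which $|\rho\circ\kappa_\eps|\ge1/2$ and $|\kappa_\eps'-J|\le c$ for small $\eps$. Then
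\begin{equation}\label{nonstat}
|\tr\kappa_\eps'(x)\theta-\omega|\ge c(1+|\theta|)\qquad\text{for $x\in X$, $|\omega-\xi_0|\le c$, $\theta\notin V$.}
\end{equation}
Take $\varphi\in\Cinfc(X)$ with $\varphi(x_0)=1$, and let $h_\eps=\varphi\,b_\eps/(\rho\circ\kappa_\eps)$. All derivatives of $h_\eps$ are $\lesssim1$, and $\varphi u_\eps=h_\eps\cdot(f_\eps\circ\kappa_\eps)$. Fourier inversion gives
\[
\widehat{\varphi u_\eps}(\lambda\omega)=\lambda^n\int\widehat{f_\eps}(\lambda\theta)\,K_\eps(\lambda,\theta,\omega)\,\dslash\theta,\qquad
K_\eps=\int\esp^{i\lambda(\kappa_\eps(x)\theta-x\omega)}h_\eps(x)\,dx.
\]

Let $\lambda\ge1$ and $|\omega-\xi_0|\le c$. For $\theta\in V$ we use \eqref{decay} and $|K_\eps|\lesssim1$. For $\theta\notin V$ we put $\Phi(x)=(\kappa_\eps(x)\theta-x\omega)/(1+|\theta|)$. On $\operatorname{supp}\varphi$ all derivatives of $\Phi$ are $\lesssim1$, uniformly in $\theta$ and $\omega$, and $|\nabla\Phi|\ge c$ by \eqref{nonstat}. Integrating by parts $l$ times with the operator $|\nabla\Phi|^{-2}\nabla\Phi\cdot D_x$ gives $|K_\eps|\lesssim\lambda^{-l}(1+|\theta|)^{-l}$. Every slow scale net is $O(\eps^{-1})$. The two contributions therefore add up to
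\[
|\widehat{\varphi u_\eps}(\lambda\omega)|\le C_l'\,\eps^{-N-1}\lambda^{n-l}\qquad\text{for all $l>n$.}
\]
For $\lambda\le1$ the left-hand side is at most $\|\varphi u_\eps\|_{L^1}$, which is moderate. Hence $(x_0,\xi_0)\notin\WF u$.
\end{proof}

\subsection{The Hamiltonian flow and the wave front set at fixed time}
Fix $t$ and put $\kappa_\eps=\gamma_\eps(\cdot,t,0)$. This is a diffeomorphism of $\R^n$ with inverse $\gamma_\eps(\cdot,0,t)$. For the phase function $\phi_\eps=\kappa_\eps(x)\eta$, the system $\xi=\nabla_x\phi_\eps$, $y=\nabla_\eta\phi_\eps$ has the solution
\[
(y,\eta)=\chi_{t,\eps}(x,\xi)=\big(\kappa_\eps(x),\ \tr\kappa_\eps'(x)^{-1}\xi\big).
\]
Since $(\kappa'_\eps)^{-1}$ has slow scale bounds, another choice of representatives changes $\chi_{t,\eps}$ only negligibly.

\begin{theorem}\label{theo_flow}
Assume $(h)$, and let $u\in\G(\R^{n+1})$ solve \eqref{transport} with $u_0\in\Gc(\R^n)$. Suppose that, as $\eps\to0$, the maps $\chi_{t,\eps}$ converge locally uniformly on $T^*(\R^n)\setminus0$ to a bijection $\chi_t$ of $T^*(\R^n)\setminus0$. Then
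\[
\WF u(t,\cdot)=\chi_t^{-1}(\WF u_0).
\]
\end{theorem}
\begin{proof}
Letting $\xi$ run through a basis, we see that $\kappa_\eps$ and $\tr(\kappa_\eps')^{-1}$ converge locally uniformly to continuous limits $\kappa$ and $G$, and that $\chi_t(x,\xi)=(\kappa(x),G(x)\xi)$. Each $G(x)$ is invertible, because $\chi_t$ avoids the zero section. The map $\kappa$ is then injective, because $\chi_t$ is.

Let $(y_0,\eta_0)=\chi_t(x_0,\xi_0)$ and $J=\tr G(x_0)^{-1}$, so that $\xi_0=\tr J\eta_0$. By Propositions \ref{prop_char} and \ref{prop_formula}, Lemma \ref{lem_pullback} applies to
\[
u_\eps(t,\cdot)=b_\eps\cdot(u_{0,\eps}\circ\kappa_\eps),\qquad b_\eps=B_\eps(\cdot,t,0).
\]
Thus $(y_0,\eta_0)\notin\WF u_0$ implies $(x_0,\xi_0)\notin\WF u(t,\cdot)$.

Conversely, let $(y,\eps)\to(y_0,0)$. The points $\kappa_\eps^{-1}(y)$ stay bounded, and each of their cluster points $x$ satisfies $\kappa(x)=y_0$. Hence $\kappa_\eps^{-1}(y)\to x_0$ and $(\kappa_\eps^{-1})'(y)\to J^{-1}$. By Proposition \ref{prop_char}, the lemma also applies to $u_{0,\eps}=(u_\eps(t,\cdot)/b_\eps)\circ\kappa_\eps^{-1}$. This gives the reverse implication.
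\end{proof}

The inclusion $\subseteq$ is \cite[Theorem 4.10]{GO}. The lower bound on $|\nabla_x\phi_\eps|$ listed there as hypothesis (i) need not be assumed. Equality was known for smooth coefficients \cite{GH} and for principal parts depending only on $t$ \cite[Proposition 4.12]{GO}.

\subsection{An example}
\begin{example}
We modify the last example of \cite{GO} so that the coefficient depends on $x$. Let $W$ be a smooth, compactly supported vector field on $\R^n$ with flow $\Psi_s$, and consider
\[
D_tu=-\delta(t-1)\,W(x)\cdot D_xu,\qquad u(0,\cdot)=u_0\in\Gc(\R^n).
\]
We represent $\delta$ by $\delta_\eps(t)=m_\eps\,\sigma(m_\eps t)$, where $\sigma\in\Cinfc(\R)$ is real with integral $1$ and $m_\eps=1+\log\log(\esp/\eps)$. Then $(h)$ holds, and $\kappa_\eps=\Psi_{-\lambda_\eps(t)}$ with $\lambda_\eps(t)=\int_0^t\delta_\eps(s-1)\,ds$. For fixed $t$ and small $\eps$, $\lambda_\eps(t)$ equals $0$ if $t<1$ and $1$ if $t>1$. By Theorem \ref{theo_flow}, the wave front set is unchanged for $t<1$, while for $t>1$
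\[
\WF u(t,\cdot)=\big\{\big(\Psi_1(y),\ \tr\Psi_1'(y)^{-1}\eta\big):\ (y,\eta)\in\WF u_0\big\}.
\]
\end{example}

\end{document}
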